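\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sp}{\operatorname{Sp}}
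\newcommand{\Cliff}{\CC\mathrm{liff}_1}
\newcommand{\hatimes}{\mathbin{\widehat{\otimes}}}

\title[Pimsner's sequences without nuclearity]{Pimsner's exact sequences for graded
$C^*$-algebras without nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a graded correspondence over a separable graded $C^*$-algebra $A$, with injective
left action by compacts. Pimsner's six-term sequences for $KK(B,\Oo_X)$ and $KK(\Oo_X,B)$ are
known to be exact when $A$ is nuclear. We prove that they are exact for every $A$ when $B$ is
nuclear, and so in particular in graded $K$-theory and graded $K$-homology. We use
property~(T) to show that both can fail when $A$ and $B$ are merely exact. We characterise, in
terms of excision, the algebras $B$ for which each sequence is always exact. For arbitrary
correspondences the first sequence remains exact for nuclear $B$, whereas for trivially graded
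$B$ the second is always exact only if $B$ is $KK$-equivalent to zero.
\end{abstract}

\maketitle

\section{Introduction}

We have two aims. One is to establish Pimsner's exact sequences in graded Kasparov theory over
coefficient algebras that are not nuclear. The other is to decide whether these sequences hold
with no nuclearity assumption at all, and to say exactly when they do.

Let $A$ and $B$ be separable graded $C^*$-algebras, $X$ a countably generated graded
correspondence over $A$, and $J$ a graded ideal of $A$ that acts on $X$ by compacts. The
inclusion of $J$ and the module $X$ define classes $[\iota_J],[X]\in KK(J,A)$. Put
$d_X=[\iota_J]-[X]$, and let $j_A$ be the canonical map from $A$ to the relative
Cuntz--Pimsner algebra $\Oo_{X,J}$. The sequences in question, with $n\in\ZZ_2$, are
\begin{gather}
KK_n(B,J)\xrightarrow{\hatimes d_X}KK_n(B,A)\xrightarrow{j_{A*}}KK_n(B,\Oo_{X,J})
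   \to KK_{n+1}(B,J),\label{eq:first}\\
KK_n(J,B)\xleftarrow{d_X\hatimes}KK_n(A,B)\xleftarrow{j_A^*}KK_n(\Oo_{X,J},B)
   \leftarrow KK_{n+1}(J,B).\label{eq:second}
\end{gather}
They originate in \cite{P}. Kumjian, Pask and Sims \cite[Theorem~4.4]{KPS} proved them in the
graded setting when $A$ is nuclear, $X$ is full and essential with injective left action by
compacts, and $J=A$. Patterson, Sierakowski, Sims and Taylor \cite[Theorem~2.3]{PSST} allowed
any essential $X$ and any $J$, still with $A$ nuclear. In both papers nuclearity provides a
completely positive splitting of the Toeplitz extension. For ordinary $K$-theory of trivially
graded algebras no such assumption is needed \cite[Theorem~8.6]{Kat1}.

We first show that nuclearity can be moved from $A$ to $B$ (Theorem~\ref{thm:main}). If $B$
is nuclear, then \eqref{eq:first} is exact for all $A$, $X$ and $J$. If in addition the left
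action is injective and by compacts and $J=A$, then \eqref{eq:second} is exact as well. So the
sequences of \cite{KPS} are exact as soon as \emph{either} of $A$ and $B$ is nuclear, and they
compute the graded $K$-theory and graded $K$-homology of $\Oo_X$ over every separable $A$. The
main point is the second sequence. We prove that the Toeplitz extension is locally split, and
that $KK(\,\cdot\,,B)$ satisfies excision for all locally split extensions when $B$ is nuclear.

It is natural to hope that the remaining hypothesis can be dropped too. We prove that it
cannot (Theorem~\ref{thm:counter}). There is a trivially graded, exact algebra $A$ that is
$KK$-equivalent to $0$, with a correspondence $X$ satisfying all the other hypotheses of
\cite{KPS}, such that $KK(\Oo_X,\Oo_X)\neq0$. Both sequences then fail for the exact algebra
$B=\Oo_X$, whatever the maps. In particular, the Toeplitz extension of such a correspondence
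need not be semisplit, and $KK$-theory differs from $E$-theory on exact $C^*$-algebras.

These results belong to a general description. For fixed $B$, one of the sequences is exact
for all correspondences of the kind considered in \cite{KPS}, over all $A$, if and only if the
corresponding functor satisfies excision for all locally split extensions
(Theorem~\ref{thm:char1}). It is exact for all correspondences if and only if the functor
satisfies excision for all extensions (Theorem~\ref{thm:char2}). For $KK(\,\cdot\,,B)$ with $B$
trivially graded, the latter happens only when $B$ is $KK$-equivalent to $0$
(Theorem~\ref{thm:never}). So injectivity and compactness of the left action, which
\cite{PSST} showed to be unnecessary over nuclear $A$, are each needed for the $K$-homology
sequence over general $A$.

Our methods have several sources. Excision in the second variable with a nuclear first
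variable is classical for trivially graded algebras \cite{K1,S2}. Our proof of excision uses
the asymptotic morphisms of Connes and Higson \cite{CH}, and the link between completely
positive asymptotic morphisms and Kasparov theory found in \cite{HT,HK}; see \cite{Gabe} for
another use of lifting theorems to compare $KK$ and $E$. Skandalis \cite{S2,S3} brought
property~(T) to bear on these questions, and proved that $KK$ is not half-exact in general.
Failure of excision is usually detected by the $K$-theory of a tensor product. That is not
possible for a locally split extension, which stays exact under both the minimal and the maximal
tensor product. We use instead a family of indices defined by central vectors in
bimodules over twisted group factors. The idea of letting the twist tend to zero appears in the
obstructions to lifting properties of Ioana, Spaas and Wiersma \cite{ISW}, and the final step
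resembles the argument of \cite{HLS}. Compactness arguments related to our
Lemma~\ref{lem:HS} occur in \cite{S2} and \cite[Lemma~1.3]{Moradi}. Separable locally split
extensions that are not semisplit also arise from the recent example in \cite{LLP}.

\smallskip

Section~\ref{sec:background} fixes notation and states the results that we quote. In
Section~\ref{sec:excision} we prove the excision theorem, and in Section~\ref{sec:Pimsner} we
deduce the exact sequences. In Section~\ref{sec:converse} we turn failures of excision into
failures of Pimsner's sequences. Section~\ref{sec:T} contains the counterexamples.

\section{Background}\label{sec:background}

\subsection*{Notation}
For gradings, graded Hilbert modules and the graded tensor product $\hatimes$ we follow
\cite[\S14]{B} and \cite[\S2]{KPS}. Our $C^*$-algebras are separable and graded, apart from
evident exceptions such as multiplier algebras, and homomorphisms and ideals are graded. The
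letter $Y$ is reserved for an arbitrary trivially graded $C^*$-algebra, and $\otimes$ is the
minimal tensor product. Nuclearity and exactness refer to the underlying ungraded algebra. We
write $\widetilde A$ for $A$ with a unit adjoined, $\Kk$ for the trivially graded compact
operators, and $\widehat\Kk$ for the compact operators with the standard inner grading.

Let $CA=C_0((0,1],A)$ and $SA=C_0((0,1),A)$. The mapping cone of $f:A\to A'$ is
$C_f=\{(a,g)\in A\oplus CA' : g(1)=f(a)\}$. We have $C_f\otimes Y=C_{f\otimes\id_Y}$, and
likewise for graded tensor products.

Let $\Ss$ be $C_0((-1,1))$, graded by even and odd functions. The map
$f\mapsto(f(s),f(-s))$ gives a natural isomorphism
\[
\Ss\hatimes A\cong\{g\in C_0([0,1),\Cliff\hatimes A) : g(0)\in 1\hatimes A\}.
\]
Hence $\Ss\hatimes(\,\cdot\,)$ preserves nuclearity and short exact sequences, as does
$\widehat\Kk\hatimes(\,\cdot\,)$.

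\subsection*{Extensions and liftings}
An extension
\begin{equation}\label{eq:ext}
\ee:\qquad 0\to I\xrightarrow{\iota}D\xrightarrow{\pi}Q\to0
\end{equation}
is \emph{semisplit} if $\pi$ has a completely positive contractive section. By averaging, the
section can be taken to be graded. It is \emph{locally split} if
$\ker(\pi\otimes\id_Y)=I\otimes Y$ for every $Y$, or equivalently for every unital $Y$. In that
case $\Ss\hatimes\ee$ is also locally split. We use the following results.
\begin{enumerate}
\item[(E1)] If $Q$ is nuclear, then $\ee$ is semisplit \cite{CE}.
\item[(E2)] $\ee$ is locally split if and only if every finite-dimensional operator system in
    $\widetilde Q$ has a unital completely positive lift to $\widetilde D$
    \cite[Theorem~3.2]{EH}.
\item[(E3)] If $\ee$ is locally split and $I$ is nuclear, then $\ee$ is semisplit
    \cite[Theorem~3.4]{EH}.
\item[(E4)] $D$ is exact if and only if $I$ and $Q$ are exact and $\ee$ is locally split
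    (Kirchberg; see \cite[Chapters 9 and~10]{BO}).
\end{enumerate}

\subsection*{Kasparov theory}
Put $KK_1(A,B)=KK(A,B\hatimes\Cliff)$ and $KK_*=KK_0\oplus KK_1$. We call $A$
\emph{$KK$-contractible} if $KK(A,A)=0$. We have $KK(\bigoplus_kA_k,B)=\prod_kKK(A_k,B)$ for
countable direct sums \cite[Theorem~2.9]{K2}.

Throughout, $\sfF$ denotes one of the functors $KK_*(B,\,\cdot\,)$ and $KK_*(\,\cdot\,,B)$.
For each homomorphism $f:A\to A'$ there is a six-term Puppe sequence relating $\sfF(C_f)$,
$\sfF(A)$ and $\sfF(A')$. Given \eqref{eq:ext}, define $e:I\to C_\pi$ by $e(x)=(x,0)$. We say
that $\sfF$ \emph{satisfies excision} for $\ee$ if $\sfF(e)$ is an isomorphism. The Puppe
sequence of $\pi$ then becomes a six-term exact sequence relating $\sfF(I)$, $\sfF(D)$ and
$\sfF(Q)$. If $\ee$ is semisplit, then $e$ is a $KK$-equivalence. For all this see
\cite[Theorem~1.1]{S1}, \cite{CuS} and \cite[\S\S19.4--19.5]{B}. In particular, a semisplit
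surjection with $KK$-contractible kernel is a $KK$-equivalence.

Let $\Ee$ be a countably generated graded Hilbert $B$-module, and let
$\phi_\pm:A\to\Ll(\Ee)$ be homomorphisms that agree modulo $\Kk(\Ee)$. With $\alpha_A$ the
grading of $A$, we write
\[
[\phi_+,\phi_-]=\big[\Ee\oplus\Ee^{\mathrm{op}},\ \phi_+\oplus(\phi_-\circ\alpha_A),\
   \big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)\big]\in KK(A,B).
\]
This class is additive and homotopy invariant, and is zero if $\phi_+=\phi_-$. If both maps take
compact values, it is $[\Ee,\phi_+,0]-[\Ee,\phi_-,0]$. It is unchanged if $\Ee$ is replaced by
a closed graded submodule $\Ee'$ containing $\phi_\pm(A)\Ee$, as the homotopy
$\{\xi\in C([0,1],\Ee):\xi(1)\in\Ee'\}$ shows. For trivially graded algebras, $KK(A,B)$ is the
set of homotopy classes of such pairs on $\ell^2\otimes B$ \cite[\S17.6]{B}.

\subsection*{Asymptotic morphisms}
An \emph{asymptotic morphism} $\varphi$ from $A$ to $B$ is a homomorphism from $A$ to
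$C_b([0,\infty),B)/C_0([0,\infty),B)$. We represent it by a continuous, not necessarily linear,
lift $a\mapsto(\varphi_t(a))_{t\ge0}$. If $\psi$ is an asymptotic morphism from $B$ to $B'$,
then there is a homeomorphism $r$ of $[0,\infty)$ such that $\psi_{r(t)}\circ\varphi_t$
represents an asymptotic morphism; see \cite{CH} or \cite[Theorem~25.3.1]{B}. The compactness
argument given there handles compatibility with the gradings in the same way as compatibility
with the involutions.

We associate to $\varphi$ the separable algebra
\[
W_\varphi=\{(g,a)\in C_b([0,\infty),B)\oplus A : \|g(t)-\varphi_t(a)\|\to0\},
\]
the homomorphism $\epsilon_\varphi:W_\varphi\to B$ given by $\epsilon_\varphi(g,a)=g(0)$, and
the extension
\[
0\to C_0([0,\infty),B)\to W_\varphi\xrightarrow{q_\varphi}A\to0.
\]
Its ideal is contractible. We call $\varphi$ \emph{liftable} if this extension is semisplit,
and \emph{locally liftable} if it is locally split. The algebra $W_\varphi\otimes Y$ embeds in
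$C_b([0,\infty),B\otimes Y)\oplus(A\otimes Y)$, where the norm of $(g,x)$ modulo
$C_0([0,\infty),B\otimes Y)$ is $\max\{\limsup_t\|g(t)\|,\|x\|\}$. So $\varphi$ is locally
liftable if and only if
\begin{equation}\label{eq:L}
\limsup_{t\to\infty}\Big\|\sum_i\varphi_t(a_i)\otimes y_i\Big\|\le\Big\|\sum_ia_i\otimes y_i\Big\|
\end{equation}
for all unital $Y$ and all finite families $a_i\in A$, $y_i\in Y$.

An \emph{asymptotic contraction} of $N$ is an asymptotic morphism $h$ from $N$ to $CN$ such
that $h_t(x)(1)\to x$ for all $x\in N$. By adding the function $s\mapsto s(x-h_t(x)(1))$ to
$h_t(x)$, we always arrange that $h_t(x)(1)=x$. For such an $h$,
\begin{equation}\label{eq:null}
q_h:W_h\to N\text{ is null-homotopic.}
\end{equation}
Indeed, the homomorphisms $(g,x)\mapsto g(t)(1)$ factor through $CN$, depend continuously on
$t$, and converge pointwise to $q_h$ as $t\to\infty$.

\subsection*{Relative Cuntz--Pimsner algebras}
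By a correspondence over $A$ we mean a countably generated graded Hilbert $A$-module $X$ with a
homomorphism $\phi:A\to\Ll(X)$. We call $X$ \emph{regular} if it is full,
$\overline{\phi(A)X}=X$, and $\phi$ is injective with range in $\Kk(X)$. These are the
conditions on $X$ in \cite[\S4]{KPS}.

The Toeplitz algebra $\Tt_X$ is generated by a universal representation $(i_A,i_X)$ of $X$, and
it acts faithfully on the Fock module $\Ff_X=\bigoplus_{n\ge0}X^{\hatimes n}$. For a
representation $(\sigma,\tau)$, let $\tau^{(1)}$ be the homomorphism on $\Kk(X)$ with
$\tau^{(1)}(\theta_{\xi,\eta})=\tau(\xi)\tau(\eta)^*$. Given an ideal
$J\subseteq\phi^{-1}(\Kk(X))$, the representation is \emph{$J$-covariant} if
$\sigma=\tau^{(1)}\circ\phi$ on $J$. The algebra $\Oo_{X,J}$ is generated by a universal
$J$-covariant representation $(j_A,j_X)$. It fits into the graded \emph{Toeplitz extension}
\cite{MS,Kat1}
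\begin{equation}\label{eq:Toeplitz}
0\to\Kk(\Ff_XJ)\to\Tt_X\to\Oo_{X,J}\to0.
\end{equation}
Katsura's ideal is $J_X=\phi^{-1}(\Kk(X))\cap(\ker\phi)^\perp$, and $\Oo_X=\Oo_{X,J_X}$. If $X$
is regular, then $J_X=A$.

We use the gauge-invariant uniqueness theorem in the form of \cite[Corollary~11.8]{Kat2}. Let
$J\subseteq J_X$. A $J$-covariant representation $(\sigma,\tau)$ induces an injective
homomorphism on $\Oo_{X,J}$ if and only if $\sigma$ is injective, $(\sigma,\tau)$ admits a gauge
action, and $\sigma^{-1}\big(\tau^{(1)}(\Kk(X))\big)=J$.

\section{Excision in graded Kasparov theory}\label{sec:excision}

In this section we attach to each extension an algebra that measures the failure of excision.
We show that it has an asymptotic contraction, and use lifting theorems to conclude that
nuclear algebras cannot detect it.

Given the extension $\ee$ of \eqref{eq:ext}, let $Z=\{f\in C([0,1],D):f(0)\in I\}$, define
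$\rho:Z\to C_\pi$ by $\rho(f)=(f(1),\pi\circ f)$, and put
\[
N_\ee=SC_\rho.
\]
Note that $N_{\Ss\hatimes\ee}=\Ss\hatimes N_\ee$ and
$N_{\widehat\Kk\hatimes\ee}=\widehat\Kk\hatimes N_\ee$.

\begin{lem}\label{lem:defect}
Let $\ee$ be an extension.
\begin{enumerate}
\item $\sfF$ satisfies excision for $\ee$ if and only if $\sfF(N_\ee)=0$.
\item There is an extension $0\to I'\to D'\to C_\rho\to0$ with $I'$ and $D'$ contractible. It
    is locally split if $\ee$ is.
\item $N_\ee$ has an asymptotic contraction. It is locally liftable if $\ee$ is locally split.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The inclusion of $I$ in $Z$ as constant functions is a homotopy equivalence, and its
composition with $\rho$ is $e$. Now use the Puppe sequence of $\rho$.

(2) The map $\rho$ is surjective with contractible kernel $C_0([0,1),I)$. Let $D'=CZ$ and
define $\rho':D'\to C_\rho$ by $\rho'(f)=(f(1),\rho\circ f)$. This is surjective with
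contractible kernel $I'=S(\ker\rho)$. If $\ee$ is locally split, then $\ee\otimes Y$ is an
extension, and the same construction applied to it yields $\rho'\otimes\id_Y$ with kernel
$I'\otimes Y$.

(3) Write $N=N_\ee$. Let $M=\{f\in CD':f(1)\in I'\}$, and define $\kappa:M\to N$ by
$\kappa(f)=\rho'\circ f$. Prolonging each path $f$ along a contraction of $I'$ applied to
$f(1)$, and rescaling, deforms $\id_M$ to a homomorphism with range in $SD'$. As $SD'$ is
contractible, so is $M$. Thus there is a homomorphism $H:M\to CM$ with $H(f)(1)=f$.

We now follow the construction of \cite{CH}. Let $(u_t)_{t\ge0}$ be a continuous approximate
unit for $I'$ consisting of even positive contractions, quasicentral in $D'$. For
$f\in C_0((0,1))$ and $d\in D'$ put
\[
\sigma_t(f,d)(s)=f\big(s(1-u_t)\big)\,d\qquad(0\le s\le1).
\]
Then $\sigma_t(f,d)\in M$ because $f(0)=f(1)=0$. Polynomial approximation shows that,
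uniformly in $s$, the element $f(s(1-u_t))$ asymptotically commutes with each $d\in D'$ and
asymptotically annihilates each $d\in I'$. So the formula defines an asymptotic morphism on
$SD'$ that vanishes on $SI'$, that is, an asymptotic morphism $\sigma$ from $N$ to $M$. We have
$\kappa(\sigma_t(f,d))=f\otimes\rho'(d)$. Hence $h_t=C\kappa\circ H\circ\sigma_t$ is an
asymptotic contraction of $N$.

Suppose that $\ee$ is locally split and $Y$ is unital. By (2), the construction of $\sigma$
applies to $\rho'\otimes\id_Y$ with the approximate unit $u_t\otimes1$, and gives an asymptotic
morphism on $N\otimes Y$. Homomorphisms are contractive, so $\sigma$ satisfies \eqref{eq:L}.
Therefore so does $h$.
\end{proof}

The next lemma is a version of the usual passage from Kasparov modules to asymptotic morphisms
(cf.\ \cite{CH,HK}).

\begin{lem}\label{lem:toasym}
Let $x\in KK(A,B)$. There is a locally liftable asymptotic morphism $\varphi$ from
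$\Ss\hatimes A$ to $\widehat\Kk\hatimes B$ such that $x$ lies in the range of
\[
(\epsilon_\varphi)_*:KK(A,W_\varphi)\to KK(A,\widehat\Kk\hatimes B)\cong KK(A,B).
\]
\end{lem}
\begin{proof}
Write $x=[\Ee,\phi,F]$, where $F$ is a self-adjoint contraction and $\Ee$ is the standard graded
Hilbert $B$-module, so that $\Kk(\Ee)=\widehat\Kk\hatimes B$. Let $(u_t)$ be a continuous
approximate unit for $\Kk(\Ee)$ consisting of even positive contractions, quasicentral for
$\phi(A)$, with $u_0=0$. Put $F_t=(1-u_t)^{1/2}F(1-u_t)^{1/2}$. This is an odd self-adjoint
contraction, and $F_t-F$ is compact. For $a\in A$ the graded commutator $[F_t,\phi(a)]$ is
compact and tends to $0$ in norm. Since $(1-F_t^2)\phi(a)$ is compact, so is $f(F_t)\phi(a)$
for every $f\in\Ss$. Therefore
\[
f\hatimes a\mapsto\big(f(F_t)\phi(a)\big)_{t\ge0}
\]
defines an asymptotic morphism $\varphi$ from $\Ss\hatimes A$ to $\Kk(\Ee)$. For unital $Y$,
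the operators $F_t\otimes1$ and the homomorphism $\phi\otimes\id_Y$ likewise define an asymptotic
morphism on $\Ss\hatimes(A\otimes Y)$. So \eqref{eq:L} holds.

Let $\mathsf s$ be the identity function on $[-1,1]$. The pairs
$\lambda(a)=(\phi(a),1\hatimes a)$ and $G=((F_t)_t,\mathsf s\hatimes1)$ are multipliers of
$W_\varphi$. The multiplier $G$ is odd and self-adjoint, and the elements
\[
[G,\lambda(a)]=\big(([F_t,\phi(a)])_t,\,0\big),\quad
(1-G^2)\lambda(a)=\big(((1-F_t^2)\phi(a))_t,\,(1-\mathsf s^2)\hatimes a\big)
\]
belong to $W_\varphi$. So $(W_\varphi,\lambda,G)$ is a Kasparov $A$--$W_\varphi$-module. Its
image under $\epsilon_\varphi$ is $(\Kk(\Ee),\phi,F)$, which corresponds to $x$.
\end{proof}

\begin{lem}\label{lem:vanish}
Let $\psi$ be a liftable asymptotic morphism from $A$ to $CB$, and put
$\varphi_t(a)=\psi_t(a)(1)$. Then $[\epsilon_\varphi]=0$ in $KK(W_\varphi,B)$.
\end{lem}
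\begin{proof}
Evaluation at $1$ induces $v:W_\psi\to W_\varphi$ with $q_\varphi\circ v=q_\psi$. So $q_\varphi$
is semisplit along with $q_\psi$. Both have contractible kernels, so both are
$KK$-equivalences, and hence so is $v$. Finally, $\epsilon_\varphi\circ v$ factors through $CB$.
\end{proof}

\begin{thm}\label{thm:excision}
Let $B$ be $KK$-equivalent to a nuclear graded $C^*$-algebra.
\begin{enumerate}
\item $KK_*(B,\,\cdot\,)$ satisfies excision for every extension.
\item $KK_*(\,\cdot\,,B)$ satisfies excision for every locally split extension.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $B$ is nuclear. Since $B\hatimes\Cliff$ is then nuclear too,
Lemma~\ref{lem:defect}(1) reduces the two assertions to $KK(B,N_\ee)=0$ and $KK(N_\ee,B)=0$.

(1) Let $x\in KK(B,N_\ee)$. Lemma~\ref{lem:toasym} gives an asymptotic morphism $\varphi$ from
$\Ss\hatimes B$ to $N_{\widehat\Kk\hatimes\ee}$. Let $h$ be an asymptotic contraction of the
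latter algebra, and choose $r$ so that $\psi_t=h_{r(t)}\circ\varphi_t$ is an asymptotic morphism.
It is liftable by (E1), and $\psi_t(a)(1)=\varphi_t(a)$. Lemma~\ref{lem:vanish} gives
$[\epsilon_\varphi]=0$, so $x=0$.

(2) Let $\ee$ be locally split and let $x\in KK(N_\ee,B)$. Lemma~\ref{lem:toasym} gives a
locally liftable $\varphi$ from $N=N_{\Ss\hatimes\ee}$ to the nuclear algebra
$B'=\widehat\Kk\hatimes B$. By (E3) we may take the maps $\varphi_t$ to be graded completely
positive contractions. Applying them pointwise gives an asymptotic morphism $(C\varphi_t)$ from
$CN$ to $CB'$ that consists of complete contractions.

Let $h$ be a locally liftable asymptotic contraction of $N$, and choose $r$ so that
$\psi_t=C\varphi_{r(t)}\circ h_t$ is an asymptotic morphism. Since $h$ satisfies \eqref{eq:L}
and the $C\varphi_{r(t)}$ are complete contractions, $\psi$ satisfies \eqref{eq:L}. As $CB'$ is
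nuclear, (E3) shows that $\psi$ is liftable. We have $\psi_t(a)(1)=\varphi'_t(a)$, where
$\varphi'_t=\varphi_{r(t)}$, so $[\epsilon_{\varphi'}]=0$ by Lemma~\ref{lem:vanish}. The
isomorphism $(g,a)\mapsto(g\circ r,a)$ of $W_\varphi$ onto $W_{\varphi'}$ identifies
$\epsilon_\varphi$ with $\epsilon_{\varphi'}$. Hence $x=0$.
\end{proof}

\section{Pimsner's exact sequences over non-nuclear algebras}\label{sec:Pimsner}

We now apply Theorem~\ref{thm:excision} to the Toeplitz extension. For this we need to identify
its first two terms in $KK$-theory, and to know when it is locally split.

\subsection*{Set up}
In this section $X$ is any correspondence over $A$, with left action $\phi$, and
$J\subseteq\phi^{-1}(\Kk(X))$ is an ideal. We write $[X]=[X,\phi|_J,0]$ and
$d_X=[\iota_J]-[X]\in KK(J,A)$. By the \emph{Pimsner sequence} for $\sfF$ we mean
\eqref{eq:first} or \eqref{eq:second}, as appropriate. We say that it is exact if there are
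boundary maps making it an exact six-term sequence.

For $a\in J$ let $\kappa(a)=i_A(a)-i_X^{(1)}(\phi(a))$. This element acts on $\Ff_X$ as $a$ on
the summand $A$ and as zero on the others. The homomorphism $\kappa:J\to\Kk(\Ff_XJ)$ is a
$KK$-equivalence, with inverse given by the imprimitivity bimodule $\Ff_XJ$.

The following computation is Pimsner's \cite[\S4]{P}. Its graded versions are stated under
standing hypotheses that we do not make, so we recall the argument.

\begin{prp}[{cf.\ \cite[Theorem~4.2, Lemma~4.3]{KPS}, \cite[Lemmas 2.1, 2.2]{PSST}}]
\label{prp:Pimsner}
The map $i_A:A\to\Tt_X$ is a $KK$-equivalence, and $[\kappa]=d_X\hatimes_A[i_A]$ in
$KK(J,\Tt_X)$. Consequently, if $\sfF$ satisfies excision for \eqref{eq:Toeplitz}, then the
Pimsner sequence for $\sfF$ is exact.
\end{prp}
\begin{proof}
Let $\pi_0$ be the Fock representation of $\Tt_X$. Restricting the left action and the creation
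operators to $\bigoplus_{n\ge1}X^{\hatimes n}$, and extending by zero, gives a second
representation $\pi_1$ on $\Ff_X$. The two agree modulo compacts on the generators, so they
define $\beta=[\pi_0,\pi_1]\in KK(\Tt_X,A)$. Cancelling the summands with $n\ge1$ gives
$i_A^*\beta=[\id_A]$. For $a\in J$, the operator $\pi_0(\kappa(a))$ is $a$ on the summand $A$,
the operator $\pi_1(\kappa(a))$ is $\phi(a)$ on the summand $X$, and each is zero elsewhere. So
$\kappa^*\beta=d_X$.

It remains to prove that $(i_A)_*\beta=[\id_{\Tt_X}]$. Let $\Ee=\Tt_X\oplus\Ee_+$, where
$\Ee_+=\bigoplus_{n\ge1}X^{\hatimes n}\hatimes_A\Tt_X$, and let $\rho_+$ be the representation
$0\oplus(\pi_1\hatimes1)$ on $\Ee$. For $\xi\in X$ define operators that vanish on $\Ee_+$ by
$S_\xi b=\xi\hatimes b$ and $L_\xi b=i_X(\xi)b$ for $b\in\Tt_X$. They are compact because
$X=XA$. The operators $S_\xi$, $L_\eta$ and $\rho_+(i_X(\zeta))$ have mutually orthogonal
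ranges, and $S_\xi^*S_\eta=L_\xi^*L_\eta$ is multiplication by $i_A(\langle\xi,\eta\rangle)$ on
the summand $\Tt_X$. So for $0\le s\le\pi/2$ the diagonal action of $A$ and the map
\[
\xi\mapsto(\cos s)S_\xi+(\sin s)L_\xi+\rho_+(i_X(\xi))
\]
form a representation of $X$ that respects the gradings. We obtain a point-norm continuous path
of homomorphisms $\rho_s:\Tt_X\to\Ll(\Ee)$, each equal to $\rho_+$ modulo compacts. Passing to
the submodule $\Ff_X\hatimes_A\Tt_X$ shows that $[\rho_0,\rho_+]=(i_A)_*\beta$. Since
$\rho_{\pi/2}$ is left multiplication on $\Tt_X$ and agrees with $\rho_+$ on $\Ee_+$, we have
$[\rho_{\pi/2},\rho_+]=[\id_{\Tt_X}]$.

For the last statement, use $\kappa$ and $i_A$ to replace $\Kk(\Ff_XJ)$ and $\Tt_X$ by $J$ and
$A$ in the six-term sequence of \eqref{eq:Toeplitz}.
\end{proof}

\begin{lem}\label{lem:locsplit}
The extension \eqref{eq:Toeplitz} is locally split in each of the following cases:
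\begin{enumerate}
\item[(a)] $J\subseteq J_X$, and $0\to J\to A\to A/J\to0$ is locally split;
\item[(b)] $A$ is exact.
\end{enumerate}
\end{lem}
\begin{proof}
In case (b), $\Tt_X$ is exact \cite[Theorem~7.1]{Kat1}, and (E4) applies.

Assume (a), and let $Y$ be unital. The exterior tensor product $X\otimes Y$ is a correspondence
over $A\otimes Y$ on which $J\otimes Y$ acts injectively and by compacts. The representation
$(i_A\otimes\id,i_X\otimes\id)$ generates $\Tt_X\otimes Y$, and it is $(J\otimes Y)$-covariant
modulo $\Kk(\Ff_XJ)\otimes Y$. So there are surjections
\[
\Oo_{X\otimes Y,\,J\otimes Y}\to(\Tt_X\otimes Y)/(\Kk(\Ff_XJ)\otimes Y)\to\Oo_{X,J}\otimes Y,
\]
and it suffices to prove that their composition is injective.

We use the gauge-invariant uniqueness theorem, which does not require separability. The map
$j_A\otimes\id$ is injective, and the gauge action on $\Oo_{X,J}$ induces one on
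$\Oo_{X,J}\otimes Y$. Suppose that $a\in A\otimes Y$ and
$(j_A\otimes\id)(a)\in j_X^{(1)}(\Kk(X))\otimes Y$. For each $\omega\in Y^*$, the slice
$a_\omega=(\id\otimes\omega)(a)$ satisfies $j_A(a_\omega)\in j_X^{(1)}(\Kk(X))$, and so
$a_\omega\in J$. Hence $a$ vanishes in $(A/J)\otimes Y$. By hypothesis $a\in J\otimes Y$, as
required.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ and $B$ be separable graded $C^*$-algebras, $X$ a countably generated graded
correspondence over $A$, and $J$ a graded ideal of $A$ that acts on $X$ by compacts.
\begin{enumerate}
\item If $B$ is $KK$-equivalent to a nuclear graded $C^*$-algebra, then \eqref{eq:first} is
    exact.
\item Suppose that (a) or (b) of Lemma~\ref{lem:locsplit} holds. If $B$ is $KK$-equivalent to a
    nuclear graded $C^*$-algebra, or if $J$ is nuclear, then \eqref{eq:first} and
    \eqref{eq:second} are both exact.
\end{enumerate}
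\end{thm}
\begin{proof}
By Proposition~\ref{prp:Pimsner} we only need excision for \eqref{eq:Toeplitz}. Under the
hypothesis on $B$, this follows from Theorem~\ref{thm:excision} and Lemma~\ref{lem:locsplit}.
If $J$ is nuclear, then so is the Morita equivalent algebra $\Kk(\Ff_XJ)$, and
\eqref{eq:Toeplitz} is semisplit by Lemma~\ref{lem:locsplit} and (E3).
\end{proof}

When $A$ is nuclear, part (2) recovers \cite[Theorem~2.3]{PSST}. When $J=J_X=A$, condition (a)
holds automatically, and we obtain the following.

\begin{cor}\label{cor:regular}
Suppose that the left action on $X$ is injective and by compacts. If either $A$ or $B$ is
nuclear, then both Pimsner sequences for $\Oo_X$ are exact. In particular they are exact in
graded $K$-theory $KK_*(\CC,\,\cdot\,)$ and in graded $K$-homology $KK_*(\,\cdot\,,\CC)$ for
every separable graded $A$.
\end{cor}

\begin{example}\label{eg:limit}
Let $A_0\subseteq A_1\subseteq\cdots$ be nondegenerate inclusions with inductive limit
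$A_\infty$, and put $A_k=A_0$ for $k<0$. Let $A=\bigoplus_{k\in\ZZ}A_k$ and define an injective
nondegenerate endomorphism $\phi$ of $A$ by $\phi(a)_{k+1}=a_k$. The module $A_A$ with left
action $\phi$ is a regular correspondence $X={}_\phi A$. We claim that
\[
\Oo_X\cong A_\infty\otimes\Kk(\ell^2(\ZZ)).
\]
Let $V=\sum_k1\otimes e_{k,k+1}$, and put $\sigma(a)=\sum_ka_k\otimes e_{k,k}$ and
$\tau(\xi)=V\sigma(\xi)$. Since $V\sigma(\phi(a))V^*=\sigma(a)$, this is an $A$-covariant
representation. It is injective, and conjugation by $\sum_kz^{-k}e_{k,k}$, $z\in\TT$, gives a
gauge action. By nondegeneracy, the algebra it generates contains $A_m\otimes e_{k,m}$ for
$k<m$, and hence $A_m\otimes e_{k,l}$ for $k,l<m$. The claim follows from the gauge-invariant
uniqueness theorem.

Here \eqref{eq:second} is the Milnor sequence
\[
0\to{\varprojlim}^1KK_{n+1}(A_k,B)\to KK_n(A_\infty,B)\to\varprojlim KK_n(A_k,B)\to0.
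\]
So this sequence is exact for nuclear $B$, with no assumption on the algebras $A_k$.
\end{example}

\section{From Pimsner's sequences back to excision}\label{sec:converse}

We next show that the excision properties used above are necessary as well as sufficient. For
regular correspondences this rests on the following construction. We call $N$ a
\emph{$KK$-retract} of $N'$ if $[\id_N]$ factors through $N'$ in Kasparov's category.

\begin{prp}\label{prp:realise}
Let $\ee$ be a locally split extension as in \eqref{eq:ext}. There are a $KK$-contractible
algebra $A$ and an injective nondegenerate endomorphism $\phi$ of $A$, of the form described in
Example~\ref{eg:limit}, such that $SN_\ee$ is a $KK$-retract of $\Oo_X$ for $X={}_\phi A$. If
$D$ is trivially graded and exact, then $A$ can be chosen trivially graded and exact.
\end{prp}
\begin{proof}
Let $h$ be a locally liftable asymptotic contraction of $N=N_\ee$, and put $W=W_h$ and
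$L=C([0,1],CN)$. Cutting a function on $[0,\infty)$ into its restrictions to the intervals
$[k,k+1]$ embeds $W$ in $\ell^\infty(\NN,L)\oplus N$. For any $R\supseteq L$, let
\[
P=W+c_0(\NN,R)\subseteq\ell^\infty(\NN,R)\oplus N.
\]
The coordinate map $p:P\to N$ has kernel $c_0(\NN,R)$ and restricts to $q_h$ on $W$. So $p$ is
locally split by (E2).

\emph{Claim:} We can choose $R$ to be $KK$-contractible and such that $p$ is semisplit.

If $D$ is trivially graded and exact, then so are $N$ and $L$. In this case $L$ embeds in
$R=\Oo_2$ \cite{KP}, and (E3) applies.

In general, represent $L$ faithfully and compatibly with the grading on a separable graded
Hilbert space $H$ whose even and odd parts are infinite dimensional. Then $h$ induces a unital
homomorphism
\[
\chi:\widetilde N\to\ell^\infty(\NN,\Ll(H))/c_0(\NN,\Ll(H)).
\]
By (E2), $\chi$ has unital completely positive lifts on finite-dimensional operator systems.
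These extend to $\widetilde N$ because $\ell^\infty(\NN,\Ll(H))$ is injective. So $\chi$ is a
point-norm limit of maps with unital completely positive lifts. On a separable algebra the set
of such maps is point-norm closed \cite[Theorem~6]{Arv}, so $\chi$ has a unital completely
positive lift $s$.

Choose even isometries $v,w\in\Ll(H)$ with $vv^*+ww^*=1$, and define an endomorphism of
$\Ll(H)$ by $\mu(x)=\sum_{n\ge0}w^nvxv^*w^{*n}$. Let $R$ be the smallest graded $\mu$-invariant
$C^*$-algebra that contains $L$, $v$, $w$ and all coordinates of elements of $s(N)$. It is
separable, and $x\mapsto(s(x),x)$ is a completely positive contractive section of $p$. Since
$\mu(x)=vxv^*+w\mu(x)w^*$, we have $[\mu]=[\id_R]+[\mu]$ in $KK(R,R)$. This proves the claim.

It follows that $p$ is a $KK$-equivalence. By \eqref{eq:null}, the inclusion $W\to P$ is
therefore zero in $KK(W,P)$.

Let $R^k\subseteq c_0(\NN,R)$ consist of the sequences supported in $\{0,\dots,k-1\}$, and put
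$P_k=W+R^k$. These algebras increase and have dense union in $P$. We have $P_k=R^k\oplus W_k$,
where $W_k$ is obtained from $W$ by restricting functions to $[k,\infty)$. The restriction map
$W\to W_k$ is split by constant extension, and has contractible kernel $C_0([0,k),CN)$. As
$R^k$ is $KK$-contractible, each inclusion $W\to P_k$ is a $KK$-equivalence.

Now let
\[
A_k=\{f\in C\widetilde P_k:f(1)\in\widetilde W\}\qquad(k\ge0).
\]
This is the mapping cone of a $KK$-equivalence, so it is $KK$-contractible. The inclusions
$A_k\subseteq A_{k+1}$ are nondegenerate because each $A_k$ contains $C_0((0,1])$. Define $A$
and $\phi$ as in Example~\ref{eg:limit}. Then $KK(A,A)=\prod_kKK(A_k,A)=0$.

The limit $A_\infty$ is the mapping cone of $\widetilde W\to\widetilde P$. It is a split
extension of $C_0((0,1])$ by the mapping cone $C'$ of $W\to P$, so $\Oo_X$ is $KK$-equivalent to
$C'$. In the Puppe sequence
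\[
KK(C',SP)\to KK(SP,SP)\to KK(SW,SP)
\]
the second map is zero, so $[\id_{SP}]$ is in the range of the first. Thus $SP$, and hence $SN$,
is a $KK$-retract of $\Oo_X$.

Finally, if $D$ is trivially graded and exact and $R=\Oo_2$, then $P$ is exact by (E4). So the
subalgebra $A$ of $c_0(\ZZ)\otimes C\widetilde P$ is trivially graded and exact.
\end{proof}

\begin{thm}\label{thm:char1}
Let $\sfF$ be $KK_*(B,\,\cdot\,)$ or $KK_*(\,\cdot\,,B)$. The following are equivalent.
\begin{enumerate}
\item $\sfF$ satisfies excision for every locally split extension.
\item The Pimsner sequence for $\sfF$ and $\Oo_X$ is exact for every regular correspondence $X$
    over every $A$.
\item $\sfF(\Oo_X)=0$ whenever $X={}_\phi A$ for an injective nondegenerate endomorphism $\phi$
    of a $KK$-contractible algebra $A$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prp:Pimsner} and Lemma~\ref{lem:locsplit} show that (1) implies (2), and (2)
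clearly implies (3). If (3) holds and $\ee$ is locally split, then
Proposition~\ref{prp:realise} gives $\sfF(N_\ee)=0$. Now Lemma~\ref{lem:defect}(1) gives (1).
\end{proof}

\begin{thm}\label{thm:char2}
Let $\sfF$ be $KK_*(B,\,\cdot\,)$ or $KK_*(\,\cdot\,,B)$. The following are equivalent.
\begin{enumerate}
\item $\sfF$ satisfies excision for every extension.
\item The Pimsner sequence for $\sfF$ is exact for all $A$, $X$ and $J$.
\item It is exact whenever the left action is by compacts and $J=J_X$.
\item It is exact whenever the left action is injective and $J=J_X$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prp:Pimsner}, it suffices to deduce (1) from each of (3) and (4). By
Lemma~\ref{lem:defect}, we need only show that $\sfF(Q)=0$ for each extension \eqref{eq:ext} in
which $I$ and $D$ are contractible. We may assume that $D\ne0$.

Let $Z=\{(d,g)\in D\oplus C([0,1],Q):g(1)=\pi(d)\}$, which is homotopy equivalent to $D$. Let
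$A=Z\oplus D$ and $J=\{(x,0):x\in I\}\subseteq Z$. Then $A$ and $J$ are contractible, and
$Z/J\cong C([0,1],Q)$.

Let $X_1$ be the second summand $D$ of $A$, regarded as a Hilbert $A$-module, and let
$\phi_1((d,g),d')$ be left multiplication by $d$. This action is by compacts. Its kernel is
$C_0([0,1),Q)\oplus D$, whose annihilator is $J$. So $J_{X_1}=J$. Next, choose a graded
representation of $A$ of infinite multiplicity and with kernel $J$ on a separable Hilbert space
$H$. Let $X_2=X_1\oplus(H\hatimes X_1)$, with $A$ acting on the second summand through $H$. This
action is injective, and exactly the elements of $J$ act by compacts. So $J_{X_2}=J$.

Take $X=X_1$ if (3) holds and $X=X_2$ if (4) holds. Then $\sfF(\Oo_X)=0$. Regarding $\Kk(X_1)$
as a corner of $\Kk(X)$, define
\[
\gamma(a)=j_A(a)-j_X^{(1)}(\phi_1(a))\qquad(a\in Z).
\]
Since $j_A(a)j_X^{(1)}(\phi_1(b))=j_X^{(1)}(\phi_1(ab))$, this is a homomorphism. It vanishes on
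$J$ by covariance, so it induces $Z/J\to\Oo_X$. On the other hand, the quotient map $A\to Z/J$
and the zero map on $X$ form a $J$-covariant representation, which induces a left inverse
$\Oo_X\to Z/J$. Hence $\sfF(Q)\cong\sfF(Z/J)=0$.
\end{proof}

\section{Counterexamples from property (T)}\label{sec:T}

In view of Section~\ref{sec:converse}, it remains to find extensions for which excision fails.
We use the same group for both of our examples.

Let $\omega$ be the standard symplectic form on $\ZZ^4$. Let $G$ be $\ZZ^4\times\ZZ$ with the
product $(v,m)(w,n)=(v+w,m+n+\omega(v,w))$, and put
\[
\Gamma=G\rtimes\Sp_4(\ZZ).
\]
The element $z=(0,1)\in G$ is central in $\Gamma$ and has infinite order. The quotient
$\Lambda=\Gamma/\langle z\rangle=\ZZ^4\rtimes\Sp_4(\ZZ)$ is a lattice in
$\RR^4\rtimes\Sp_4(\RR)$, so it has property~(T) \cite[\S\S1.5, 1.7]{BHV}. Since $z^2$ is a
commutator, $\Gamma$ has finite abelianisation. A central extension of a group with
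property~(T) has property~(T) if its abelianisation is finite \cite[Theorem~1.7.11]{BHV}, so
$\Gamma$ has property~(T). As $\Gamma$ is a discrete subgroup of a connected Lie group,
$C^*_r(\Gamma)$ is exact \cite{KW}.

Every nontrivial conjugacy class of $\Lambda$ is infinite. Indeed, if $g\neq1$ then the class of
$(v,g)$ contains all the elements $(v+(1-g)w,g)$, and each nonzero vector has an infinite
$\Sp_4(\ZZ)$-orbit.

\subsection*{Regular correspondences over exact algebras}
Let $D=C^*_r(\Gamma)$, trivially graded, with canonical unitaries $u_g$. Let
$I=\overline{(1-u_z)D}$ and let $\pi:D\to Q=D/I$ be the quotient map. By (E4) this is a locally
split extension, which we call $\ee_\Gamma$.

For $\theta\in\TT$ let $\tau_\theta$ be the trace on $D$ obtained by composing the conditional
expectation onto $C^*(u_z)$ with the character $u_z\mapsto\theta$. Let $\lambda_\theta$ be its
GNS representation on $H_\theta$, and let $M_\theta=\lambda_\theta(D)''$. Conjugation by the $u_g$
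permutes, up to scalars, an orthonormal basis of $H_\theta$ indexed by $\Lambda$. Since the
nontrivial conjugacy classes are infinite, only multiples of the trace vector are invariant. In
particular $M_\theta$ is a factor. Since $\lambda_\theta(u_z)=\theta$,
\begin{equation}\label{eq:small}
\lim_{\theta\to1}\|(\id\otimes\lambda_\theta)(x)\|=0\quad\text{for all }x\in\Kk\otimes I.
\end{equation}

Fix a finite symmetric generating set $\Sigma$ of $\Gamma$. By property~(T) there is
$\delta\in(0,1)$ such that $|\Sigma|^{-1}\sum_{g\in\Sigma}v_g$ has spectrum in $[-1,1-\delta]$ for
every unitary representation $v$ of $\Gamma$ without nonzero invariant vectors. Fix a continuous
real function $f$ on $[-1,1]$ that vanishes on $[-1,1-\delta]$ and has $f(1)=1$.

For $g\in\Gamma$ let $c_g=(u_g,\,t\mapsto t\pi(u_g))\in C_\pi$. Then $c_1$ is a central positive
contraction, and
\begin{equation}\label{eq:c}
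c_g^*=c_{g^{-1}},\qquad c_gc_h=c_1c_{gh},\qquad(1-c_1)(c_z-c_1)=0.
\end{equation}
A homomorphism $\phi:C_\pi\to\Ll(\ell^2\otimes D)$ induces a representation $\phi^\theta$ on
$\ell^2\otimes H_\theta$ that commutes with the right action of $M_\theta$. Writing
$R_g\eta=\eta u_g^{-1}$, we define a self-adjoint contraction $T^\theta_\phi$ and an operator
$P^\theta_\phi$ by
\[
T_\phi^\theta=\frac1{|\Sigma|}\sum_{g\in\Sigma}\phi^\theta(c_g)R_g,\qquad
P^\theta_\phi=f(T^\theta_\phi).
\]

\begin{lem}\label{lem:HS}
If $\theta\ne1$, then $P_\phi^\theta$ is the projection onto the fixed vectors of
$T^\theta_\phi$, and $(e_{m,m}\otimes1)P^\theta_\phi$ is a Hilbert--Schmidt operator for
every $m$.
\end{lem}
\begin{proof}
Consider an irreducible representation of the $C^*$-algebra generated by $\phi^\theta(C_\pi)$
and the $R_g$. In it, $c_1$ acts as a scalar $t\in[0,1]$. If $t=0$, then $T^\theta_\phi$ acts as
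$0$. If $t>0$, then by \eqref{eq:c} the images $v_g$ of $t^{-1}\phi^\theta(c_g)R_g$ form a
unitary representation, and $T^\theta_\phi$ acts as $t|\Sigma|^{-1}\sum_{g\in\Sigma}v_g$. If
$0<t<1$, then \eqref{eq:c} also gives $v_z=\overline\theta\ne1$, so $v$ has no nonzero invariant
vectors. In every case the spectrum lies in $[-1,1-\delta]\cup\{1\}$. This proves the first
assertion.

Let $\eta$ and $\zeta$ be fixed by $T^\theta_\phi$. By strict convexity,
$\phi^\theta(c_g)\eta=\eta u_g$ for $g\in\Sigma$, and likewise for $\zeta$. So for
$x\in M_\theta$ and $g\in\Sigma$,
\[
\langle\zeta,\eta u_gx\rangle=\langle\phi^\theta(c_{g^{-1}})\zeta,\eta x\rangle
   =\langle\zeta u_g^{-1},\eta x\rangle=\langle\zeta,\eta xu_g\rangle.
\]
Thus $x\mapsto\langle\zeta,\eta x\rangle$ is a normal tracial functional on the factor
$M_\theta$, and so equals $\langle\zeta,\eta\rangle\tau_\theta$.

Let $(\eta_i)$ be an orthonormal basis for the range of $P^\theta_\phi$. By the last paragraph,
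the maps $x\mapsto\eta_ix$ extend to isometries $V_i:H_\theta\to\ell^2\otimes H_\theta$ with
mutually orthogonal ranges. They commute with the right action, so $V_i$ is a column with
entries $v_{m,i}\in M_\theta$. From $\sum_iV_iV_i^*\le1$ we get $\sum_iv_{m,i}v_{m,i}^*\le1$.
Hence
\[
\sum_i\|(e_{m,m}\otimes1)\eta_i\|^2=\sum_i\tau_\theta(v_{m,i}^*v_{m,i})
   =\sum_i\tau_\theta(v_{m,i}v_{m,i}^*)\le1.\qedhere
\]
\end{proof}

\begin{prp}\label{prp:fail}
For the extension $\ee_\Gamma$, the map $e:I\to C_\pi$ is not a $KK$-equivalence.
\end{prp}
\begin{proof}
Fix $\theta\ne1$, and let $(\phi_+,\phi_-)$ be a pair on $\ell^2\otimes D$ representing
$x\in KK(C_\pi,D)$. Write $T_\pm$ and $P_\pm$ for the corresponding operators. The $T_\pm$ are
multipliers of $\Kk\otimes\Ll(H_\theta)$ whose difference lies in that algebra, so
$P_+-P_-\in\Kk\otimes\Ll(H_\theta)$. Therefore $P_+-P_-$ is the norm limit of
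$\sum_{m\le n}(e_{m,m}\otimes1)(P_+-P_-)$, and Lemma~\ref{lem:HS} shows that it is a compact
operator on the Hilbert space $\ell^2\otimes H_\theta$. So we can define
\[
\ind_\theta(x)=[P_+,P_-]\in KK(\CC,\CC)=\ZZ.
\]
This is the index of $P_-P_+$ as an operator from the range of $P_+$ to that of $P_-$, and it is
zero if $\|P_+-P_-\|<1$.

A homotopy of pairs gives multipliers $T_\pm$, and hence $P_\pm$, of
$C([0,1],\Kk\otimes\Ll(H_\theta))$ whose difference lies in that algebra. So along the homotopy
the $P_\pm$ are strongly continuous, and their difference is compact and norm continuous. Thus
$\ind_\theta(x)$ depends only on $x$.

Let $\ev:C_\pi\to D$ be the first coordinate map. Its class is represented by the pair
$(e_{1,1}\otimes\ev,0)$. Here $P_-=0$, and $P_+$ is the projection onto the
conjugation-invariant vectors in one copy of $H_\theta$, which has rank one. So
\begin{equation}\label{eq:one}
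\ind_\theta[\ev]=1\quad\text{for all }\theta\ne1.
\end{equation}

Now let $y\in KK(C_\pi,I)$ be represented by a pair on $\ell^2\otimes I$. To represent
$\iota_*y$, regard $\ell^2\otimes I$ as a Hilbert $D$-module, add a copy of $\ell^2\otimes D$
with the zero actions, and identify the sum with $\ell^2\otimes D$ by the stabilisation theorem.
The first summand is carried into $(\ell^2\otimes D)I$. So the resulting pair satisfies
$\phi_+(c_g)-\phi_-(c_g)\in\Kk\otimes I$. By \eqref{eq:small},
$\|T^\theta_{\phi_+}-T^\theta_{\phi_-}\|\to0$ as $\theta\to1$. Since $f$ does not depend on
$\theta$, polynomial approximation gives $\|P^\theta_{\phi_+}-P^\theta_{\phi_-}\|\to0$. Hence
$\ind_\theta(\iota_*y)=0$ for all $\theta\neq1$ close enough to $1$.

If $e$ had an inverse $y$, then $\ev\circ\, e=\iota$ would give $[\ev]=\iota_*y$, contradicting
\eqref{eq:one}.
\end{proof}

\begin{thm}\label{thm:counter}
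There are a separable, exact, trivially graded $C^*$-algebra $A$ and a regular correspondence
$X={}_\phi A$ such that
\[
KK(A,A)=0\qquad\text{and}\qquad KK(\Oo_X,\Oo_X)\ne0.
\]
For the exact algebra $B=\Oo_X$, neither \eqref{eq:first} nor \eqref{eq:second} is exact, and
the Toeplitz extension of $X$ is not semisplit.
\end{thm}
\begin{proof}
By Proposition~\ref{prp:fail} and Lemma~\ref{lem:defect}(1), $N_{\ee_\Gamma}$ is not
$KK$-contractible. So Proposition~\ref{prp:realise} provides $A$ and $X$ with the displayed
properties. The algebra $\Oo_X$ is exact by \cite[Theorem~7.1]{Kat1}. In either sequence the
four terms involving $J=A$ vanish, while $KK_0(\Oo_X,\Oo_X)$ does not. The last assertion follows
from Proposition~\ref{prp:Pimsner}.
\end{proof}

\begin{rmk}
Let $B=\Oo_X$ be as in the theorem. It is the quotient of the $KK$-contractible algebra $\Tt_X$
by a $KK$-contractible ideal, and $E$-theory is half-exact \cite{CH}. So $E(B,B)=0$, although
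$B$ is exact and $KK(B,B)\ne0$.

The example can also be made unital. Let $X'={}_{\widetilde\phi}\widetilde A$, which is free of
rank one as a right module. As in Example~\ref{eg:limit}, $\Oo_{X'}$ is the algebra generated by
$B$ and the multiplier $V$. It is a split extension of $C(\TT)$ by $B$, so $KK(B,\Oo_{X'})$ and
$KK(\Oo_{X'},B)$ are nonzero. But $\widetilde A$ is $KK$-equivalent to $\CC$, and
Corollary~\ref{cor:regular} applied to $X$ gives $KK_*(B,\CC)=KK_*(\CC,B)=0$. So both sequences
fail for $X'$ as well.
\end{rmk}

\subsection*{General correspondences}
We finish by showing that \eqref{eq:second} has no analogue of Theorem~\ref{thm:main}(1). The
extension in the proof is a version of Wassermann's \cite{W}.

We use the topology of Carri\'on and Schafhauser \cite{CS} on the groups
$E(A,B)=[[SA\otimes\Kk,SB\otimes\Kk]]$, for trivially graded $A$ and $B$. They prove that
$E(A,B)$ is a second countable topological group in which $x_k\to x_\infty$ if and only if some
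class in $E(A,C(\NN\cup\{\infty\},B))$ evaluates to $x_k$ at each $k\le\infty$. By split
exactness, $x_k\to0$ if and only if the $x_k$ are the coordinates of a class in
$E(A,c_0(\NN,B))$. They also prove that two algebras are $E$-equivalent if they are equivalent
modulo the closure of $\{0\}$. In particular, if $[\id_B]$ lies in the closure of $\{0\}$, then
$E(B,B)=0$.

\begin{thm}\label{thm:never}
Let $B$ be trivially graded. Then $KK_*(\,\cdot\,,B)$ satisfies excision for every extension if
and only if $B$ is $KK$-contractible. So if $KK(B,B)\ne0$, for instance if $B=\CC$, then
\eqref{eq:second} fails for some $\Oo_X$ whose left action is injective, and for some $\Oo_X$
whose left action is by compacts.
\end{thm}
\begin{proof}
The second statement follows from the first and Theorem~\ref{thm:char2}, and the ``if''
direction is clear. Suppose that $KK_*(\,\cdot\,,B)$ satisfies excision for every extension.

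Since $\Gamma$ has arbitrarily large finite quotients, it has pairwise inequivalent irreducible
representations $\pi_n$, $n\in\NN$, of finite dimensions $d_n$. Let $I_0=\bigoplus_nM_{d_n}$.
Inside $\prod_nM_{d_n}$, let $D_0$ be generated by $I_0$ and the unitaries $v_g=(\pi_n(g))_n$,
and let $Z$ be generated by the conjugate unitaries $\overline v_g$. Write
$\epsilon_n:Z\to M_{d_n}$ for the coordinate maps. Put $I=B\otimes I_0$ and $D=B\otimes D_0$, and
let $\pi:D\to Q=D/I$ be the quotient map.

Consider the Kazhdan projection
$p=f\big(|\Sigma|^{-1}\sum_{g\in\Sigma}v_g\otimes\overline v_g\big)\in D_0\otimes Z$. By Schur's
lemma, $p_n=(\id\otimes\epsilon_n)(p)$ is a rank-one projection in
$M_{d_n}\otimes M_{d_n}\subseteq I_0\otimes M_{d_n}$. The maps $\id\otimes\epsilon_n$ separate
the points of $Q\otimes Z$, so $(\pi\otimes\id)(b\otimes p)=0$ for all $b\in B$. Hence
$\gamma(b)=(b\otimes p,0)$ defines a homomorphism $\gamma:B\to C_\pi\otimes Z$, and
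\[
(\id\otimes\epsilon_n)(\gamma(b))=(e\otimes\id)(b\otimes p_n).
\]

For $T\subseteq\NN$, let $x_T\in KK(I,B)$ be the class of the module
$\bigoplus_{n\in T}B\otimes\CC^{d_n}$, on which $I$ acts by compacts. By excision, $x_T=e^*y_T$
for some $y_T\in KK(C_\pi,B)$. Let $w_T\in E(B,B\otimes Z)$ be the image of
$\gamma^*(y_T\otimes[\id_Z])$. The last display shows that, in
$E(B,B\otimes M_{d_n})=E(B,B)$,
\[
(\id\otimes\epsilon_n)_*w_T=\begin{cases}[\id_B]&\text{if }n\in T,\\0&\text{if }n\notin T.\end{cases}
\]

There are uncountably many sets $T$, and $E(B,B\otimes Z)$ is second countable. So there are $T$
and sets $T_k\ne T$ with $w_{T_k}-w_T\to0$. These differences are the coordinates of a class in
$E(B,c_0(\NN,B\otimes Z))$. Choose $n_k$ in the symmetric difference of $T_k$ and $T$, and apply
$\id\otimes\epsilon_{n_k}$ in the $k$th coordinate. This gives a class in
$E(B,c_0(\NN,B\otimes\Kk))$ each of whose coordinates is $\pm[\id_B]$. So $[\id_B]$ lies in every
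symmetric neighbourhood of $0$, and hence in the closure of $\{0\}$. Therefore $E(B,B)=0$.

This means that $N=SB\otimes\Kk$ has an asymptotic contraction $h$. The kernel of $q_h$ is
contractible, so excision shows that $q_h^*:KK_*(N,B)\to KK_*(W_h,B)$ is an isomorphism. It is
zero by \eqref{eq:null}. Hence $KK_*(B,B)=0$.
\end{proof}

\end{document}
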